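# Energy bounds for strongly nonequilibrium trapped Bose condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** As energy is pumped into a trapped Bose–Einstein condensate, strongly nonlinear grain turbulence is expected to give way to weakly nonlinear wave turbulence. This picture has rested on estimates and simulations. We prove that the loss of strong nonlinearity is unavoidable for the three-dimensional nonlinear Schrödinger equation in a harmonic trap, and we bound the energy at which it occurs. At energy $E$, the time-averaged interaction energy never exceeds $\frac25E_0^{5/8}E^{3/8}$, where $E_0$ is the Thomas–Fermi ground-state energy. This holds for every coupling, aspect ratio and method of excitation. The fraction of time spent in strongly nonlinear states is at most of order $(E_0/E)^{5/6}$. Under modulation of the scattering length, the injected energy grows at most as $t^{8/5}$, which gives a rigorous boundary in the amplitude–time diagram. The exponents $5/6$ and $8/5$ are optimal among bounds uniform in the coupling.

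**Keywords:** trapped atoms, Bose–Einstein condensate, grain turbulence, wave turbulence, optimal transport

## 1 Introduction

A condensate shaken without rotation passes through several nonequilibrium regimes. Yukalov, Novikov and Bagnato [1] ordered them by the injected energy: vortices, a vortex tangle, grain turbulence, and finally wave turbulence. They likened the granular state to one in which linear and nonlinear terms balance. In wave turbulence, by contrast, the kinetic energy dominates. They placed the boundary between the two at the energy $k_BT_c$. Later work characterized these regimes by the simulated ratio of kinetic to interaction energy and by related quantities [2,3]. Recent experiments also use the injected energy as the control parameter [4]; see [5] for a review.

Must a highly excited condensate become weakly nonlinear? Energy conservation and the virial theorem do not decide this. They allow the interaction energy to remain as large as $2E/5$ at any energy $E$, for instance in a gas of ever denser grains.

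The closest rigorous tool is the interaction Morawetz estimate [6]. Applied over a trap period, it bounds the mean interaction energy by a quantity of order $g\sqrt{\omega_\perp E}$, where $g$ is the dimensionless coupling and $\hbar=1$. This is informative only for $E\gtrsim g^2\omega_\perp$, whereas the states of [1] have $g\approx2\times10^4$ and $E<40\,\omega_\perp$. For classical gases, Serre [7] derived from optimal transport a space-time bound on the pressure times $\rho^{1/3}$. His theorem requires a positive stress tensor, and he notes that the Schrödinger tensor lacks this property.

In this paper we prove a bound of Serre's type for a driven trapped condensate, with a sharp constant. The quantum pressure is handled through an identity of Kolesnikov [8], and the interaction pressure through the convexity argument of McCann [9]. The resulting limits on the nonequilibrium states improve on the Morawetz bound in both the energy and the coupling dependence, and they are nontrivial at experimental energies.

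## 2 Strongly perturbed condensate

We set $\hbar=m=1$ and normalize the condensate function to one. With $\rho=|\psi|^2$, it obeys

$$
i\partial_t\psi=\Big(-\tfrac12\nabla^2+U+Gs(t)\rho\Big)\psi,\qquad U=U_0+V(\mathbf r,t),\qquad U_0=\tfrac12|\Omega\mathbf r|^2 .
\tag{1}
$$

Here $\Omega=\mathrm{diag}(\omega_x,\omega_y,\omega_z)$ and $G=4\pi Na_s>0$. The trap modulation $V$ is smooth, with bounded spatial derivatives of order two and higher. The smooth factor $s(t)>0$ describes modulation of the scattering length. We consider smooth, rapidly decreasing solutions, a class preserved by the evolution [10]. No symmetry is assumed, and vortices are allowed.

The energy per atom $E$ is the sum of

$$
E_{kin}=\tfrac12\int|\nabla\psi|^2,\qquad E_{trap}=\int U_0\rho,\qquad E_{int}=\tfrac12Gs\int\rho^2 .
$$

We measure these against the Thomas–Fermi density [11],

$$
\rho_0=\frac{(\mu-U_0)_+}{G},\qquad \mu=\frac12\Big(\frac{15G\,\omega_x\omega_y\omega_z}{4\pi}\Big)^{2/5}.
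\tag{2}
$$

This density minimizes $E_{trap}+E_{int}$ at $s=1$. Its trap and interaction energies are $3\mu/7$ and $2\mu/7$, with sum $E_0=5\mu/7$. It serves only as a reference; the Thomas–Fermi approximation is not made. Define

$$
k=\frac{E_{kin}}{3\mu/7},\qquad v=\frac{E_{trap}}{3\mu/7},\qquad n=\frac{\int\rho^2}{\int\rho_0^2},\qquad e=\frac{E}{E_0}=\frac{3k+3v+2sn}{5}.
\tag{3}
$$

Thus $n$ is the mean density seen by an atom, in units of its Thomas–Fermi value. The external force and the trap time scale are represented by

$$
f^2=\frac{7}{6\mu}\int\rho\,|\Omega^{-1}\nabla U|^2,\qquad \tau^2=\frac13\sum_i\omega_i^{-2}.
\tag{4}
$$

For $V=0$ we have $f=\sqrt v$. We shall also use

$$
\int\rho_0|\Omega\mathbf r|^2=\frac{6\mu}7,\qquad \int\rho_0r^2=\frac{6\mu}7\tau^2 .
\tag{5}
$$

For two probability densities, let $W(\sigma,\nu)$ be the maximum of $\langle X\cdot Y\rangle$ over all pairs of random vectors distributed as $\sigma$ and $\nu$. We define the cloud radius by

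$$
R(t)=\frac{7}{6\mu\tau^2}\,W(\rho(t),\rho_0).
$$

If $\rho$ is $\rho_0$ dilated by a factor $\lambda$, then $R=\lambda$.

**Theorem 1.** *Every solution of (1) satisfies, in the sense of distributions,*

$$
\tau^2\ddot R\ge s\,n^{4/3}-f,\qquad \tau|\dot R|\le\sqrt k .
\tag{6}
$$

*Consequently, for all $t_1<t_2$,*

$$
\int_{t_1}^{t_2}s\,n^{4/3}\,dt\le\int_{t_1}^{t_2}f\,dt+\tau\Big(\sqrt{k(t_1)}+\sqrt{k(t_2)}\Big).
\tag{7}
$$

The proof has four steps, carried out on an arbitrary finite time interval.

**Smoothed hydrodynamics.** Put $\mathbf j=\mathrm{Im}(\psi^*\nabla\psi)$, $S=\mathrm{Re}(\nabla\psi^*\otimes\nabla\psi)$ and $p=Gs\rho^2/2$. With $D^2$ denoting the Hessian matrix, Eq. (1) gives

$$
\partial_t\rho+\nabla\cdot\mathbf j=0,\qquad
\partial_t\mathbf j+\nabla\cdot\big(S-\tfrac14D^2\rho+pI\big)=-\rho\nabla U .
$$

To remove the zeros of $\rho$, convolve these equations with the normalized kernel proportional to $(1+r^2/\varepsilon^2)^{-3}$. Denote convolution by a subscript $\varepsilon$, and write

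$$
\sigma=\rho_\varepsilon=\exp(-\varphi),\qquad \mathbf u=\mathbf j_\varepsilon/\sigma,\qquad \mathbf b=\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u .
$$

The density $\sigma$ is bounded above and below by constant multiples of $(1+r^2)^{-3}$. The convolution of any rapidly decreasing function obeys the same upper bound. Hence $\mathbf u$, $\nabla\mathbf u$, $\mathbf b$ and $D^2\varphi$ are bounded and continuous.

The smoothed momentum equation becomes

$$
\sigma\mathbf b=-\nabla\cdot\big(\Pi+\tfrac14\sigma D^2\varphi+p_\varepsilon I\big)-(\rho\nabla U)_\varepsilon,
\tag{8}
$$

where

$$
\Pi=S_\varepsilon-\sigma\,\mathbf u\otimes\mathbf u-\frac{\nabla\sigma\otimes\nabla\sigma}{4\sigma}.
$$

For a derivative $\partial$ in any direction, the Cauchy–Schwarz inequality gives $|(\psi^*\partial\psi)_\varepsilon|^2\le\sigma(|\partial\psi|^2)_\varepsilon$. Since $\psi^*\nabla\psi=\frac12\nabla\rho+i\mathbf j$, this says that $\Pi\ge0$. In particular, $\int\sigma u^2\le2E_{kin}$. Also, $p_\varepsilon\ge Gs\sigma^2/2$ by convexity.

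**Quantum pressure.** Fix a smooth probability density $\nu=\exp(-h)$ with $D^2h\ge cI$ for some $c>0$. We use three known facts.

1. The maximum defining $W(\sigma,\nu)$ is attained at $Y=\nabla a(X)$ with $a$ convex [12].
2. Because both densities are smooth and positive on $\mathbb R^3$, the map $\nabla a$ is a smooth diffeomorphism of $\mathbb R^3$ [13].
3. Because $D^2\varphi$ is bounded above and $D^2h\ge cI$, the matrix $M=D^2a>0$ is bounded. This is Caffarelli's contraction theorem [14], in the form of Theorem 1 of [15].

The change of variables reads $\sigma=\nu(\nabla a)\det M$. We claim that

$$
\int\sigma\,\mathrm{tr}(MD^2\varphi)\ge0 .
\tag{9}
$$

Let $M^{ij}$ be the entries of $M^{-1}$, with repeated indices summed, and introduce

$$
Lw=M^{ij}\partial_i\partial_jw-(\partial_ih)(\nabla a)\,\partial_iw=\sigma^{-1}\partial_i\big(\sigma M^{ij}\partial_jw\big).
$$

The two forms agree because the cofactor matrix of a Hessian has zero divergence. Differentiating $\varphi=h(\nabla a)-\ln\det M$ twice, as in [8], gives

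$$
\partial_k\partial_l\varphi=-LM_{kl}+(M\,D^2h\,M)_{kl}+\mathrm{tr}\big(M^{-1}\partial_kM\,M^{-1}\partial_lM\big).
$$

The last two terms are nonnegative matrices in $k,l$; the last is the Gram matrix of the symmetric matrices $M^{-1/2}\partial_kM\,M^{-1/2}$. Therefore $\mathrm{tr}(MD^2\varphi)\ge-M_{kl}LM_{kl}$.

Take a smooth, compactly supported function $\zeta_0$ equal to one near the origin, and set $\zeta=\zeta_0(\nabla a/\ell)$. Then $\zeta$ also has compact support. Integration by parts yields

$$
\begin{aligned}
\int\zeta^2\sigma\,\mathrm{tr}(MD^2\varphi)&\ge\int\sigma M^{ij}\Big[\partial_i(\zeta M_{kl})\,\partial_j(\zeta M_{kl})-M_{kl}M_{kl}\,\partial_i\zeta\,\partial_j\zeta\Big]\\
&\ge-\ell^{-2}\int\sigma\,\mathrm{tr}(M^2)\;\nabla\zeta_0\cdot M\nabla\zeta_0\ \ge\ -C\ell^{-2},
\end{aligned}
$$

where $\nabla\zeta_0$ is evaluated at $\nabla a/\ell$. Letting $\ell\to\infty$ proves (9).

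**Interaction pressure and trap force.** Multiply (8) by $\nabla a$ and integrate. There is no boundary term, since the stress is $O(r^{-6})$ and $\nabla a=O(r)$. The contributions of $\Pi$ and of the quantum pressure are nonnegative.

For the interaction pressure, use $\mathrm{tr}M\ge3(\det M)^{1/3}$, Hölder's inequality, and the identity $\int\sigma\,\nu(\nabla a)=\int\nu^2$. They give

$$
\int\sigma^2\,\mathrm{tr}M\ge3\int\sigma^{7/3}\nu(\nabla a)^{-1/3}\ge3\Big(\int\sigma^2\Big)^{4/3}\Big(\int\nu^2\Big)^{-1/3}.
$$

Estimating the force by the Cauchy–Schwarz inequality, we obtain $\int\sigma\,\mathbf b\cdot\nabla a\ge F(t)$, where

$$
F=\frac{3Gs}2\Big(\int\sigma^2\Big)^{4/3}\Big(\int\nu^2\Big)^{-1/3}
-\Big(\int\rho|\Omega^{-1}\nabla U|^2\Big)^{1/2}\Big(\int\nu|\Omega\mathbf r|^2\Big)^{1/2}.
\tag{10}
$$

This is a continuous function of time.

**Motion of the radius.** Let $X_t$ follow the velocity field $\mathbf u$ and be distributed as $\sigma(t)$. Fix $t_0$, and put $Y=\nabla a(X_{t_0})$, with $a$ taken at time $t_0$. The function $\langle X_t\cdot Y\rangle$ is twice continuously differentiable. It lies below $W(\sigma(t),\nu)$ and touches it at $t_0$. Its second derivative there is $\int\sigma\,\mathbf b\cdot\nabla a\ge F(t_0)$. The same trajectories give

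$$
|W(\sigma(t'),\nu)-W(\sigma(t),\nu)|\le\Big(\int\nu r^2\Big)^{1/2}\int_t^{t'}\sqrt{2E_{kin}}\,dt'' .
\tag{11}
$$

Let $\ddot P=F$ and $\delta>0$. The continuous function $W-P+\delta t^2$, with any linear function added, cannot have an interior maximum. Otherwise the touching function, modified in the same way, would have a maximum there with second derivative at least $2\delta$. Hence $W-P$ is convex, that is, $\ddot W\ge F$.

Now let $\varepsilon\to0$, and then let $\nu\to\rho_0$. For the second limit, convolve $\rho_0$ with a Gaussian of variance $\delta$, multiply by $\exp(-\delta r^2)$, normalize, and send $\delta\to0$. These densities are admissible, because $\rho_0$ is log-concave and convolution preserves log-concavity.

Both limits hold in $L^2$ and in the quadratic Wasserstein distance, so $W$ and $F$ converge and convexity is retained. Substituting (3)–(5) into (10) and (11) gives (6), and integrating gives (7). ∎

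## 3 Limits on nonequilibrium states

**Nonlinearity at a given energy.** Suppose that an arbitrary perturbation has been applied and switched off, so that $V=0$, $s=1$, and $E$ is constant. A bar denotes the average over a time $T\to\infty$, along any sequence for which the averages converge. Introduce

$$
z=1+\frac{2\overline E_{kin}}{3\overline E_{int}},\qquad
g_2=\limsup_{T\to\infty}\frac{\overline{\int\rho^2}}{\int\overline\rho^{\,2}} .
$$

The first quantity measures how weak the nonlinearity is. The second measures the bunching of atoms relative to their mean profile.

**Theorem 2.** *Let $z_\pm\ge1$ be the roots of*

$$
(6z_--1)\,z_-^{3/5}=\frac{5E}{E_0},\qquad (6z_+-1)\,z_+^{-3/5}=\frac{5E}{E_0}.
$$

*Then every solution satisfies*

$$
z_-\le z\le z_+,\qquad \overline n\le z_-^{3/5},\qquad g_2\le z_-^3 .
\tag{12}
$$

*In particular,*

$$
\overline E_{int}\le\frac25E_0^{5/8}E^{3/8},\qquad
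\frac{\overline E_{kin}}{\overline E_{int}}\ge\frac32\left[\Big(\frac{5E}{6E_0}\Big)^{5/8}-1\right].
\tag{13}
$$

*Moreover, in any time interval of length $T$, the fraction of time during which $E_{int}\ge\theta E$ is at most*

$$
\sqrt{\frac53}\,\Big(\frac{2}{5\theta}\Big)^{4/3}\Big(1+\frac{2\tau}T\Big)\Big(\frac{E_0}{E}\Big)^{5/6}.
\tag{14}
$$

*Proof.* The virial identity is

$$
\frac{d}{dt}\int\mathbf r\cdot\mathbf j=\frac{6\mu}7(k-v+n).
$$

The integral on the left is bounded, so $\overline k=\overline v-\overline n$. Hence

$$
z=\overline v/\overline n,\qquad 5e=(6z-1)\,\overline n .
\tag{15}
$$

Divide (7) by $T$ and let $T\to\infty$. Jensen's inequality gives

$$
\overline n^{\,4/3}\le\overline{n^{4/3}}\le\overline{\sqrt v}\le\sqrt{z\,\overline n},
$$

so that $\overline n\le z^{3/5}$. Together with (15), this is $z\ge z_-$.

The opposite bound is elementary. Since $\rho_0$ is a minimizer, every density obeys $3v+2n\ge5$. Dilating a density so that $v=1$ turns this into $nv^{3/2}\ge1$. Applied to the time-averaged density, it yields

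$$
\overline n\ge\overline v^{\,-3/2},\qquad g_2\le\overline n\,\overline v^{\,3/2}.
$$

The first inequality is $\overline n\ge z^{-3/5}$, and hence $z\le z_+$.

By (15), both $\overline n$ and $\overline v$ decrease with $z$ at fixed $e$. At $z=z_-$ they equal $z_-^{3/5}$ and $z_-^{8/5}$, which completes (12). The inequalities $5e/6\le z_-^{8/5}\le e$ then give (13).

Finally, $k,v\le5e/3$, so the right-hand side of (7) is at most $\sqrt{5e/3}\,(T+2\tau)$. The condition $E_{int}\ge\theta E$ means $n\ge5\theta e/2$. Chebyshev's inequality gives (14). ∎

Since the centre-of-mass motion separates in a harmonic trap, the theorem can also be applied with that motion removed.

**Grain turbulence.** By (13) and (14), a granular state with comparable kinetic and interaction energies can persist only while $E$ is of order $\mu$. At higher energies it can occur only in brief episodes.

For the $^{87}$Rb setup of [1], the aspect ratio is $\alpha=0.11$ and $g=1.96\times10^4$. In units of $E_\perp=\hbar\omega_\perp$,

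$$
\mu=\frac12\Big(\frac{15\alpha g}{4\pi}\Big)^{2/5}E_\perp\approx11.57E_\perp,\qquad E_0\approx8.26E_\perp .
$$

The granular interval estimated in [1] runs from $9.7E_\perp$ to $27.4E_\perp$. Setting $E-E_0$ equal to these values in (12), and rounding outward, gives:

| $E-E_0$ | $\overline E_{kin}/\overline E_{int}$ | $\overline n$ | $g_2$ |
|---|---|---|---|
| $9.7E_\perp$ | between 0.83 and 5.8 | $\le1.31$ | $\le3.8$ |
| $27.4E_\perp$ | between 1.99 and 36 | $\le1.67$ | $\le13$ |

Without Theorem 1, the same argument gives no positive lower bound on the energy ratio, and it allows $\overline n$ up to 2.2 and 4.3.

The mean density seen by an atom thus remains close to or below its ground-state value. A contrast as large as the factor 100 reported in [1] must, for typical grains, come from depletion of their surroundings. If the atoms lie in grains with empty surroundings, $g_2$ is the inverse filling fraction. The grains must then fill at least 26% and 7% of the volume at the two energies.

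**Wave turbulence.** Both ends of the window in (12) tend to infinity with $E$. Any prescribed dominance of the kinetic energy is therefore reached at an explicit multiple of $\mu$, however the energy was injected.

For example, $\overline E_{kin}=\overline E_{int}$ corresponds to $z=5/3$. Equation (12) shows that

$$
\begin{aligned}
\overline E_{kin}&<\overline E_{int}\quad\text{if}\quad E-E_0<0.23\,\mu,\\
\overline E_{kin}&>\overline E_{int}\quad\text{if}\quad E-E_0>1.04\,\mu .
\end{aligned}
\tag{16}
$$

For $^{87}$Rb these energies are about $2.7E_\perp$ and $12E_\perp$.

At fixed $g$ and fixed trap, these bounds do not depend on $N$, whereas $k_BT_c$ grows as $N^{1/3}$. Within Eq. (1), the onset of weak nonlinearity is therefore governed by the chemical potential and not by $T_c$.

**Amplitude–time diagram.** Now let $V=0$ and modulate the scattering length, with $s\ge s_{\min}>0$. The injected energy is defined in [1] as the time integral of $|\langle\partial_tH\rangle|$ per atom. In our notation,

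$$
E_{inj}=\frac25E_0\int_0^t|\dot s|\,n\,dt' .
$$

Treating the density as constant gives the linear law of [1]. The direct estimate $|\dot E|\le|\dot s/s|E$ gives only an exponential bound.

**Theorem 3.** *For every initial state and every such modulation,*

$$
E_{inj}\le\frac25\Big(\frac53\Big)^{3/8}s_{\min}^{-3/4}\Big(\int_0^t\dot s^4dt'\Big)^{1/4}(t+2\tau)^{3/4}\,E_0^{5/8}\big(E(0)+E_{inj}\big)^{3/8}.
\tag{17}
$$

*In particular, $E_{inj}=O(t^{8/5})$ whenever the time average of $\dot s^4$ is bounded.*

*Proof.* On $[0,t]$ we have $e\le e_*=(E(0)+E_{inj})/E_0$, and hence $k,v\le5e_*/3$. By (7),

$$
\int_0^tn^{4/3}dt'\le s_{\min}^{-1}\sqrt{5e_*/3}\,(t+2\tau).
$$

Hölder's inequality with exponents $4$ and $4/3$ gives (17). ∎

Take $s=1+\beta\cos\omega t$ with $0<\beta<1$. The effective amplitude of [1], evaluated at the mean Thomas–Fermi density, is $A=\frac25\beta E_0$. Injecting a given energy within the time $t$ then requires

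$$
A\ge0.82\,(1-\beta)^{3/4}\,\frac{E_{inj}}{\omega(t+2\tau)}\left(\frac{E_0}{E(0)+E_{inj}}\right)^{3/8}.
\tag{18}
$$

For the $^{87}$Rb trap, $\tau\approx4$ ms. Inequality (18) is a rigorous counterpart of the estimate $A\sim\pi E_{inj}/(2\omega t)$ in [1], valid for the boundary of any regime defined by an injected energy.

It also separates the two methods of perturbation, which [1] expected to be equivalent. Modulating the trap frequency can increase the energy of a displaced cloud exponentially, through the parametric resonance of its centre of mass [16]. Periodic modulation of a positive scattering length can never give exponential growth at long times.

**Sharpness.** Consider a spherical trap with $\Omega=I$ and $U=\omega_r^2(t)r^2/2$. Let $\lambda>0$ solve the scaling equation of [17,18],

$$
\ddot\lambda+\omega_r^2(t)\lambda=s(t)\lambda^{-4}.
\tag{19}
$$

We first check that solutions of (1) follow it at strong coupling. The substitution

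$$
\psi=\lambda^{-3/2}\chi(\mathbf r/\lambda,t)\exp\big(i\dot\lambda r^2/2\lambda\big)
$$

gives

$$
i\partial_t\chi=-\frac{\nabla^2\chi}{2\lambda^2}+\frac{s}{\lambda^3}\big(U_0+G|\chi|^2\big)\chi .
$$

Take $\chi(0)$ to be the ground state. Its energy is $E_0+o(\mu)$ as $G\to\infty$ [19]. Put

$$
D=\frac\lambda sE_{kin}[\chi]+\frac G2\int\big(|\chi|^2-\rho_0\big)^2+\int(U_0-\mu)_+|\chi|^2 .
$$

The last two terms are the excess of $\int U_0|\chi|^2+\frac G2\int|\chi|^4$ over $E_0$. The Hamiltonian of $\chi$ is thus $s\lambda^{-3}(D+E_0)$, and therefore

$$
\dot D=E_{kin}[\chi]\,\frac{d}{dt}\frac\lambda s\le CD .
$$

On any fixed time interval $C$ is independent of $G$, so $D=o(\mu)$. It follows that, uniformly on that interval,

$$
n\to\lambda^{-3},\qquad v\to\lambda^2,\qquad k\to\dot\lambda^2,\qquad f\to\omega_r^2\lambda .
$$

By (19), inequality (7) becomes an equality in this limit whenever $\dot\lambda(t_1)\le0\le\dot\lambda(t_2)$. Its constant is therefore sharp at every energy.

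Now set $\omega_r=1$. The limiting energy obeys

$$
e=\frac{3\dot\lambda^2+3\lambda^2+2s\lambda^{-3}}5,\qquad \dot e=\frac25\,\dot s\,\lambda^{-3}.
$$

At constant $s$, the function $y=\dot\lambda$ satisfies $\ddot y+(1+4s\lambda^{-5})y=0$. By Sturm comparison, successive extrema of $\lambda$ are less than $\pi$ apart.

For $s=1$ and large $e$, each minimum of $\lambda$ has $\frac25\lambda^{-3}\ge e-\frac35$, with $\lambda$ of order $e^{-1/3}$. Since $|\dot\lambda|\le\sqrt{5e/3}$, the inequality $\frac25\lambda^{-3}>\theta e$ persists for a time at least $c_\theta e^{-5/6}$, for any fixed $\theta<1$. Hence the exponent in (14) is optimal.

To attain the exponent $8/5$, start at a minimum of $\lambda$ with $s=1$ and a large energy $e_j$. There $\lambda\le e_j^{-1/3}$. Perform the following cycle.

1. Raise $s$ linearly by $e_j^{-5/8}$ during the time $e_j^{-5/6}$. Since $\dot e/e\le\dot s/s$, the energy at most doubles. Thus $|\dot\lambda|\le2\sqrt{e_j}$ and $\lambda\le3e_j^{-1/3}$, and the gain is at least $2e_j^{3/8}/135$.
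2. Wait for a maximum of $\lambda$, at which $\lambda\ge\sqrt{e_j}$.
3. Return $s$ linearly to one in unit time. Since $\ddot\lambda+\lambda\ge0$ and $\cos1>1/2$, we have $\lambda\ge\sqrt{e_j}/2$ throughout. The loss is less than one.
4. Wait for the next minimum.

Each cycle lasts between 1 and 15 time units, keeps $1\le s\le2$, and contributes at most 2 to $\int\dot s^4dt$. For large $e_j$ it gives $e_{j+1}\ge e_j+e_j^{3/8}/100$. Hence $e\ge c\,t^{8/5}$ at the ends of the cycles.

The corners of $s$ can be rounded with arbitrarily small effect, and for large $G$ a solution of (1) follows any fixed number of cycles. Thus no bound uniform in the coupling can have a smaller exponent for the class of modulations in Theorem 3.

In conclusion, the passage from strong to weak nonlinearity found numerically in [1] is a property of every solution of the trapped nonlinear Schrödinger equation. The energy alone confines the ratio of mean kinetic to mean interaction energy to the window (12), and (18) bounds how fast that energy can be supplied by modulating the scattering length. These results concern the energy criterion for wave turbulence. They do not establish random phases or a kinetic equation, and they do not cover the phenomenological damping used in the simulations of [1]. We have not shown that the exponent $3/8$ in (13) is optimal, or that a purely sinusoidal modulation attains $t^{8/5}$.
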